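\documentclass[12pt]{article}
\renewcommand{\today}{December 2026}

\begin{document}
\sloppy
\begin{titlepage}
\null
\vspace{5mm}
\vfill
\begin{center}
\Large
\textbf{A MODEL-INDEPENDENT PROTON--NEUTRON TEST
OF THE AXIAL STRANGE CURRENT IN NUCLEI}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{center}
\textbf{Abstract}
\\[3mm]
\begin{minipage}{0.8\textwidth}
Nucleon knockout by neutrinos, antineutrinos and electrons from nuclei
with zero isospin is studied. It is proved that, in the limit of charge
symmetry, a fixed combination of the proton--neutron differences of the
NC and electromagnetic yields is equal to the interference of the strange
currents with the \emph{isovector} currents. The relation holds for
arbitrary nuclear dynamics and for flux-integrated yields. At a typical
quasi-elastic point its axial strange term is about 24 times larger than
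that of the known model-independent neutrino--antineutrino relation.
Symmetry allows no linear relation among the nucleon yields besides
these two. With P-odd data the vector strange current is eliminated
exactly, which gives a model-independent lower bound on the strength of
the axial one.
\end{minipage}
\end{center}
\vfill
\null
\end{titlepage}

Experiment has not yet established how much of the spin of the nucleon is
carried by strange quarks. The relevant constant is $\Delta s=F_A^s(0)$,
where $F_A^s(Q^2)$ is the strange axial form factor. Its extraction from
polarized deep inelastic scattering relies either on SU(3) symmetry or on
fragmentation functions (see, for example, Ref.\cite{Pate}). A recent
lattice calculation \cite{Barone} gives
\begin{equation}
\Delta s=-0.0325\pm0.0078\;,
\label{lat}
\end{equation}
to be compared with the isovector constant $F_A(0)=1.27$.
Neutral-current (NC) neutrino scattering offers direct access to
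$F_A^s$ \cite{KM}. However, the effect is only a few per cent of the
amplitude and most targets are nuclei. Tests that do not rely on a
nuclear model are therefore needed.

Let us put $x=\sin^2\theta_W$ and $\lambda=1-2x$, and split the
electromagnetic current into its isovector and isoscalar parts,
$j^{\mathrm{em}}=v^3+v^0$. The hadronic neutral current is
$j^Z=v^Z+a^Z$, with
\begin{equation}
v^Z=\lambda\,v^3-2x\,v^0-\frac12\,v^s\;,
\qquad
a^Z=a^3-\frac12\,a^s\;.
\label{nc}
\end{equation}
Here $a^3$ is the third component of the isovector axial current, and
$v^s$, $a^s$ are the strange vector and axial currents. The currents of
the heavy quarks are also isoscalar and may be included in $v^s$ and
$a^s$.

The tests proposed for inelastic scattering on nuclei fall into two
groups:
\begin{enumerate}
\item
inclusive tests, whose value without strangeness is fixed by symmetry;
\item
tests that distinguish protons from neutrons, whose value without
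strangeness has to be calculated.
\end{enumerate}
The test of the first kind is due to Alberico, Bilenky and Giunti
\cite{ABG}, who built on the Paschos--Wolfenstein relation \cite{PW}. For
a nucleus with isospin $T=0$ they showed that the ratio $\mathcal{A}$ of
the neutrino--antineutrino differences of the NC and charged-current (CC)
cross sections departs from $\lambda/(2|V_{ud}|^2)$ through the
interference of $a^s$ with $v^0$. They neglected the muon mass and the
term quadratic in the strange currents. The effect is suppressed by $x$
and by the small isoscalar magnetic moment of the nucleon. For oxygen it
was later found to be about 1\% even with $\Delta s=-0.075$ \cite{Praet}.

The second group includes the proton-to-neutron ratio
\cite{Garvey,Horowitz}, the NC-to-CC ratio and the
neutrino--antineutrino asymmetry for proton knockout
\cite{Alberico97,ABM,Jachowicz}, and the isospin asymmetry in deuteron
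break-up \cite{Jeschonnek}. These are much more sensitive, because $a^s$
interferes in them with isovector currents. Many nuclear effects cancel
in such ratios, but the cancellation has been established within
particular models, and the analyses of data \cite{Pate,KamLAND} use
such models.

Here we obtain a relation that has the model independence of the first
group and the sensitivity of the second. It compares the \emph{sum} of
the neutrino and antineutrino yields with \emph{electron} scattering.
Two of its ingredients are old. Charge asymmetries of pions have been
used to detect the isoscalar--isovector interference in the neutral
current, and were interpreted in the parton model
\cite{Kluttig,Sehgal}. Electroproduction data and Schwarz inequalities
have been used to bound NC cross sections \cite{PW,PT}. To our knowledge
the identities (\ref{main}) and (\ref{pure}), the bound (\ref{bound}) and
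the uniqueness statement proved below are new.

Let us consider the processes
\begin{equation}
\ell+A\to\ell+X\;,
\qquad
\ell=\nu,\;\bar\nu,\;e\;,
\label{proc}
\end{equation}
on an unpolarized nucleus $A$ with $T=0$ ($d$, $^4$He, $^{12}$C,
$^{16}$O), in its rest frame. We work in the lowest order of the
electroweak interaction at $Q^2\ll M_Z^2$, and neglect the electron mass.
The hadronic dynamics is assumed to be invariant under rotations, parity
and charge symmetry. The word ``exact'' will always refer to these
assumptions. The state $X$ is an arbitrary outgoing state of hadrons and
nuclear fragments, so that correlations, many-body currents, pion
production and all final-state interactions are included.

For any two currents $j$ and $j'$ we define
\begin{equation}
w^{jj'}_{\alpha\beta}(X)
=
\overline{\sum_{\mathrm{spins}}}\,
\langle X|j_\alpha(0)|A\rangle\,
\langle X|j'_\beta(0)|A\rangle^{*}\;,
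\label{w}
\end{equation}
where the target spin is averaged and the final spins are summed. Let $p$
be the momentum of the target, $k$ and $k'$ the lepton momenta,
$q=k-k'$ and $Q^2=-q^2$. The lepton tensors are
\begin{equation}
L^{\alpha\beta}
=k^\alpha k'^\beta+k'^\alpha k^\beta-g^{\alpha\beta}\,k\cdot k'\;,
\qquad
L_5^{\alpha\beta}
=i\,\epsilon^{\alpha\beta\rho\sigma}k_\rho k'_\sigma\;.
\end{equation}
For neutrinos, antineutrinos and unpolarized electrons we have
\begin{eqnarray}
\mathrm{d}\sigma_{\nu(\bar\nu)}
&=&
\mathrm{d}\Gamma\,(L\mp L_5)^{\alpha\beta}\,
w^{j^Zj^Z}_{\alpha\beta}(X)\;,
\label{snu}
\\
\eta^2\,\mathrm{d}\sigma_e
&=&
\mathrm{d}\Gamma\,L^{\alpha\beta}\,
w^{j^{\mathrm{em}}j^{\mathrm{em}}}_{\alpha\beta}(X)\;,
\qquad
\eta=\frac{G_FQ^2}{2\sqrt2\,\pi\alpha}\;.
\label{se}
\end{eqnarray}
The quantity $\eta$ is the ratio of the couplings $\sqrt2\,G_F$ and
$4\pi\alpha/Q^2$ that multiply a chiral lepton current in the two
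amplitudes. The positive measure $\mathrm{d}\Gamma$ is the same in both
equations. For covariantly normalized states with phase space
$\mathrm{d}X$ it is
\begin{equation}
\mathrm{d}\Gamma
=
\frac{G_F^2}{p\cdot k}\,(2\pi)^4\delta^4(p+q-p_X)\,
\frac{\mathrm{d}^3k'}{(2\pi)^3\,2k'_0}\,\mathrm{d}X\;.
\end{equation}

In a NC experiment the beam has a broad spectrum $\Phi(E)\geq0$ and only
hadrons are seen. We therefore give each event a real weight $f(X)$ and
consider the yields
\begin{equation}
Y_{\nu(\bar\nu)}[f]
=\int\mathrm{d}E\,\Phi\int f\,\mathrm{d}\sigma_{\nu(\bar\nu)}\;,
\qquad
Y_e[f]
=\int\mathrm{d}E\,\Phi\int f\,\eta^2\,\mathrm{d}\sigma_e\;,
\label{yields}
\end{equation}
with the same $\Phi$ in all three, and put
$Y_\pm=(Y_\nu\pm Y_{\bar\nu})/2$. The weighting of electron events with
$Q^4$ is familiar from tests of neutrino event generators \cite{e4nu}.
We require $f$ to be unchanged by a reflection in any plane that contains
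the beam axis. Every function of the species, energies, polar angles and
opening angles of the hadrons has this property.

All these yields can be expressed through one real bilinear form,
\begin{equation}
(j,j')_f
=
\mathrm{Re}\int\mathrm{d}E\,\Phi\int\mathrm{d}\Gamma\,f(X)\,
(L-L_5)^{\alpha\beta}\,w^{jj'}_{\alpha\beta}(X)\;.
\label{form}
\end{equation}
Since $2(L-L_5)^{\alpha\beta}=l^\alpha l^{\beta*}$, where $l$ is the
left-handed lepton current, this form is symmetric, and it is positive
semidefinite if $f\geq0$.

Let $R$ be the reflection in the lepton scattering plane. It leaves
$p$, $k$, $k'$, $f$, $\mathrm{d}\Gamma$ and $L$ unchanged and reverses
$L_5$. Parity and rotational invariance give
\begin{equation}
w^{jj'}_{\alpha\beta}(RX)
=
\pi_j\pi_{j'}\,R_\alpha{}^{\gamma}R_\beta{}^{\delta}\,
w^{jj'}_{\gamma\delta}(X)\;,
\label{refl}
\end{equation}
with $\pi_j=1$ for vector and $\pi_j=-1$ for axial currents. The change
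of variable $X\to RX$ in Eq.(\ref{form}) then shows that reversing $L_5$
is equivalent to reversing all axial currents. Hence
\begin{equation}
Y_{\nu(\bar\nu)}[f]=(v^Z\pm a^Z,\,v^Z\pm a^Z)_f\;,
\qquad
Y_e[f]=(j^{\mathrm{em}},j^{\mathrm{em}})_f\;,
\label{Y}
\end{equation}
and consequently
\begin{equation}
Y_+[f]=(v^Z,v^Z)_f+(a^Z,a^Z)_f\;,
\qquad
Y_-[f]=2\,(v^Z,a^Z)_f\;.
\label{Ypm}
\end{equation}

Next we use the charge symmetry operation $\exp(i\pi T_2)$. It leaves the
target invariant. Up to a phase, it turns $X$ into the mirror state
$\tilde X$, in which $p\leftrightarrow n$, $\pi^+\leftrightarrow\pi^-$,
$^3\mathrm{He}\leftrightarrow{}^3\mathrm{H}$, and so on, at unchanged
momenta. It multiplies $v^3$, $a^3$ by $\zeta_j=-1$ and $v^0$, $v^s$,
$a^s$ by $\zeta_j=1$. Therefore
\begin{equation}
w^{jj'}_{\alpha\beta}(\tilde X)
=\zeta_j\zeta_{j'}\,w^{jj'}_{\alpha\beta}(X)\;.
\label{cs}
\end{equation}
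From now on $g$ will denote an even weight, $g(\tilde X)=g(X)$, and $f$
an odd one, $f(\tilde X)=-f(X)$. The main examples are
\begin{equation}
g=N_p+N_n\;,
\qquad
f=N_p-N_n\;,
\label{tags}
\end{equation}
where $N_p$ and $N_n$ count the protons and neutrons in a chosen interval
of kinetic energy. The change of variable $X\to\tilde X$ in
Eq.(\ref{form}) gives the selection rules
\begin{equation}
(j,j')_g=0\quad\mbox{if }\zeta_j\neq\zeta_{j'}\;,
\qquad
(j,j')_f=0\quad\mbox{if }\zeta_j=\zeta_{j'}\;.
\label{rules}
\end{equation}

The first rule leads to the result of Ref.\cite{ABG}. Let
$Y^{\mathrm{CC}}_\pm$ be the CC counterparts of $Y_\pm$, divided by
$|V_{ud}|^2$, for a massless muon and the $ud$ current. If $g$ commutes
with isospin, as $1$ and $N_p+N_n$ do, SU(2) invariance gives
$Y^{\mathrm{CC}}_-[g]=4(v^3,a^3)_g$. It follows that
\begin{equation}
Y_-[g]-\frac{\lambda}{2}\,Y^{\mathrm{CC}}_-[g]
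=
2x\,(v^0,a^s)_g+\frac12\,(v^s,a^s)_g\;.
\label{old}
\end{equation}

The second rule removes the large term $(a^3,a^3)$, as well as
$(v^3,v^3)$ and all products of two isoscalar currents. From
Eq.(\ref{nc}) we find
\begin{eqnarray}
(j^{\mathrm{em}},j^{\mathrm{em}})_f&=&2\,(v^3,v^0)_f\;,
\label{o1}
\\
(v^Z,v^Z)_f&=&-4x\lambda\,(v^3,v^0)_f-\lambda\,(v^3,v^s)_f\;,
\label{o2}
\\
(a^Z,a^Z)_f&=&-(a^3,a^s)_f\;.
\label{o3}
\end{eqnarray}
Only one quantity without $v^s$ or $a^s$ survives, and electron
scattering measures it. Eliminating it with the help of Eqs.(\ref{Y}) and
(\ref{Ypm}), we arrive at our main result:
\begin{equation}
Y_+[f]+\kappa\,Y_e[f]
=
-(a^3,a^s)_f-\lambda\,(v^3,v^s)_f\;,
\label{main}
\end{equation}
where
\begin{equation}
\kappa=2x\lambda
=\frac14\left[1-\left(1-4\sin^2\theta_W\right)^2\right]\;.
\label{kappa}
\end{equation}
If $Y_e[f]\neq0$, it can be written as
\begin{equation}
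\mathcal{B}
\equiv
-\frac{Y_\nu[f]+Y_{\bar\nu}[f]}{2\,Y_e[f]}
=
\kappa+
\frac{(a^3,a^s)_f+\lambda\,(v^3,v^s)_f}{2\,(v^3,v^0)_f}\;.
\label{B}
\end{equation}
Thus, \emph{without the strange currents $\mathcal{B}=\kappa$ for every
$T=0$ nucleus, every spectrum and every odd weight}. The deviation is
exactly linear in $a^s$ and $v^s$, and no quadratic term has been dropped.

Neither the neutrino energy nor $Q^2$ has to be reconstructed in the
neutrino events. CC data are not used, so the muon mass, $V_{ud}$ and the
charm threshold play no role. The electron beam need not have the
spectrum $\Phi$. For the weight (\ref{tags}) the electromagnetic tensor
summed over $X$ is conserved and depends only on $p$ and $q$. It is
therefore given by two structure functions, which can be separated and
then folded with $\Phi$. Odd weights that involve only charged particles
are also allowed, for example the difference of the numbers of $^3$H and
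$^3$He fragments from $^4$He.

We will now show that the vector strange current can be removed from
Eq.(\ref{main}) without any further approximation. When $Z$ exchange is
included in charged-lepton scattering, the current $j^{\mathrm{em}}$ is
replaced by
\begin{equation}
j^{\mathrm{em}}+\lambda\eta\,j^Z
\quad\mbox{for }e^-_L,\,e^+_R\;,
\qquad
j^{\mathrm{em}}-2x\eta\,j^Z
\quad\mbox{for }e^-_R,\,e^+_L\;,
\end{equation}
where the subscripts denote helicity. The lepton tensor is $L-L_5$ for
left-handed and $L+L_5$ for right-handed particles. By Eq.(\ref{refl}),
the terms of first order in $\eta$ are thus products, in the sense of
Eq.(\ref{form}), of $2\eta j^{\mathrm{em}}$ with
\begin{equation}
\lambda(v^Z+a^Z)\;,\quad
-2x(v^Z-a^Z)\;,\quad
-2x(v^Z+a^Z)\;,\quad
\lambda(v^Z-a^Z)
\end{equation}
for $e^-_L$, $e^-_R$, $e^+_L$ and $e^+_R$, respectively. Since
$\lambda+2x=1$, to this order
\begin{eqnarray}
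P[f]
&\equiv&
\frac14\int\mathrm{d}E\,\Phi\int f\,\eta
\left[
\mathrm{d}\sigma(e^-_L)-\mathrm{d}\sigma(e^-_R)
-\mathrm{d}\sigma(e^+_L)+\mathrm{d}\sigma(e^+_R)
\right]
\nonumber
\\
&=&
(j^{\mathrm{em}},v^Z)_f\;.
\label{P}
\end{eqnarray}
Parity violation inside the hadronic system is also of order $G_F$. It
enters through one-photon exchange, does not depend on the sign of the
lepton charge, and cancels in $P$. The rules (\ref{rules}) give
\begin{equation}
2P[f]=(1-4x)\,Y_e[f]-(v^3,v^s)_f\;.
\end{equation}
Substituting this in Eq.(\ref{main}), we obtain
\begin{equation}
(a^3,a^s)_f=2\lambda\,P[f]-\lambda^2\,Y_e[f]-Y_+[f]\;.
\label{pure}
\end{equation}
The interference of the two axial currents is thus expressed through
observables alone, whatever the size of $v^s$.

Equation (\ref{pure}) also gives quantitative information without a
nuclear model. For an even weight $g\geq|f|$, let
\begin{equation}
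r=\frac12\sqrt{\frac{(a^s,a^s)_g}{(a^3,a^3)_g}}
\end{equation}
be the relative strength of the axial strange current in the selected
final states. For free nucleons at fixed $Q^2$ it equals $|F_A^s/F_A|$.
By the rules (\ref{rules}), $(a^Z,a^Z)_g=(1+r^2)(a^3,a^3)_g$. The Schwarz
inequality therefore gives
\begin{equation}
\left|(a^3,a^s)_f\right|
\leq\sqrt{(a^3,a^3)_g\,(a^s,a^s)_g}
=\frac{2r}{1+r^2}\,(a^Z,a^Z)_g\;.
\end{equation}
Applying the triangle inequality to $2a^Z=(v^Z+a^Z)-(v^Z-a^Z)$, we also
have $2\sqrt{(a^Z,a^Z)_g}\leq\sqrt{Y_\nu[g]}+\sqrt{Y_{\bar\nu}[g]}$. Hence
\begin{equation}
r\geq\frac{r}{1+r^2}\geq
\frac{2\left|\,Y_+[f]+\lambda^2\,Y_e[f]-2\lambda\,P[f]\,\right|}
{\left(\sqrt{Y_\nu[g]}+\sqrt{Y_{\bar\nu}[g]}\right)^2}\;.
\label{bound}
\end{equation}

Let us now ask whether another combination of nucleon yields could give a
better test. Five unpolarized processes are available: NC and CC
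scattering of neutrinos and antineutrinos, and electron scattering. Their
proton and neutron yields are equivalent to the ten quantities $Y_\pm$,
$Y_\pm^{\mathrm{CC}}$, $Y_e$ with the two weights (\ref{tags}). We look for
all homogeneous linear relations among them, with constant coefficients,
that follow from space-time and isospin symmetry when $v^s=a^s=0$.

We will need the elastic cross section on a free nucleon of mass $M$ and
momentum $p_N$ (see Ref.\cite{ABM}),
\begin{equation}
\frac{\mathrm{d}\sigma_{\nu(\bar\nu)}}{\mathrm{d}Q^2}
=\frac{G_F^2}{2\pi}
\left[K_EG_E^2+K_MG_M^2+K_AG_A^2\pm K_IG_MG_A\right]\;.
\label{free}
\end{equation}
With $y=p_N\cdot q/p_N\cdot k$ and $\tau=Q^2/4M^2$, the coefficients are
\begin{equation}
\begin{array}{ll}
\displaystyle
K_E=\frac{1}{1+\tau}\left(1-y-\frac{y^2}{4\tau}\right)\;,\quad
&\displaystyle
K_M=\frac{y^2}{2}+\tau K_E\;,
\\[4mm]
\displaystyle
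K_A=1-y+\frac{y^2}{2}+\frac{y^2}{4\tau}\;,
&\displaystyle
K_I=y\,(2-y)\;.
\end{array}
\end{equation}
Let $G^\pm=G^p\pm G^n$ for the electric and magnetic form factors. For NC
scattering on protons (upper sign) and neutrons (lower sign),
\begin{equation}
G_{E,M}=\frac12\left(\pm\lambda G^-_{E,M}-2xG^+_{E,M}-G^s_{E,M}\right)\;,
\qquad
G_A=\frac12\left(\pm F_A-F_A^s\right)\;.
\label{ff}
\end{equation}
For CC scattering $G_{E,M}=G^-_{E,M}$ and $G_A=F_A$. For
$\eta^2\mathrm{d}\sigma_e$ one takes $G_{E,M}=G^{p,n}_{E,M}$ and $G_A=0$.

A relation that follows from the symmetries must hold in every model that
respects them, realistic or not. Take an equal mixture of free protons
and neutrons with $G_E^\pm=0$ and arbitrary constant form factors
$G_M^-=b$, $G_M^+=c$, $F_A=h$. Let the outgoing nucleon exchange its charge
with an unobserved isoscalar spectator with probability $(1-D)/2$, where
$0\leq D\leq1$. Its isospin density matrix then changes as
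$\varrho\to D\varrho+(1-D)/2$, which respects SU(2). Denote by $k_M$,
$k_A$, $k_I$ the positive integrals of $G_F^2K_{M,A,I}/2\pi$ over the
spectrum and the energy interval. The ten quantities are
\begin{equation}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&g=N_p+N_n&f=N_p-N_n\\ \hline
Y_+&\frac12\left[k_M(\lambda^2b^2+4x^2c^2)+k_Ah^2\right]
&-\kappa Dk_M\,bc\\
Y_-&\frac12\lambda k_I\,bh&-xDk_I\,ch\\
Y_+^{\mathrm{CC}}&k_Mb^2+k_Ah^2&Dk_I\,bh\\
Y_-^{\mathrm{CC}}&k_I\,bh&D\,(k_Mb^2+k_Ah^2)\\
Y_e&\frac12k_M(b^2+c^2)&Dk_M\,bc
\end{array}
\label{table}
\end{equation}
As linear forms in $k_Mb^2$, $k_Ah^2$ and $k_Mc^2$, the entries $2Y_+[g]$,
$Y_+^{\mathrm{CC}}[g]$ and $2Y_e[g]$ have determinant
$\lambda^2-1-4x^2=-4x\neq0$. Together with $bh$, the first column thus
contains four linearly independent polynomials in $b,c,h,D$. The second
column contains four more, all proportional to $D$. The ten entries span
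a space of dimension eight and obey exactly two independent linear
relations.

Thus, \emph{every such relation is a combination of Eqs.(\ref{old}) and
(\ref{main})}. In particular, symmetry fixes none of the ratios of the
second group, and the electron data in Eq.(\ref{main}) cannot be replaced
by neutrino data.

The restriction on the target is also necessary. Add to the model excess
neutrons that contribute with an arbitrary weight $t$. A relation valid
for all $t$ must hold at $t=0$, so it is a combination of the two found
above. The left-hand side of Eq.(\ref{main}) now acquires terms
proportional to $tD$, among them $-tDk_Ah^2/4$. That of Eq.(\ref{old})
acquires terms independent of $D$, among them $-t\lambda k_Ah^2/4$. These
cannot cancel each other, so no relation of this type exists for a target
such as $^{40}$Ar.

We turn to the size of the effect. The results above involve no nuclear
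model, but an approximation is needed to translate the right-hand side of
Eq.(\ref{B}) into nucleon form factors. Suppose that the lepton scatters
incoherently on single on-shell nucleons, and that an arbitrary
charge-symmetric, spin-independent cascade follows. Let $D$ be the mean
value of $f$ after the cascade when a proton has been struck. For a
struck neutron it is $-D$. Equations (\ref{free}) and (\ref{ff}) give
\begin{equation}
\mathcal{B}
=\kappa+
\frac{\left\langle D\left[K_AF_AF_A^s
+\lambda\left(K_EG_E^-G_E^s+K_MG_M^-G_M^s\right)\right]\right\rangle}
{\left\langle D\left[K_EG_E^-G_E^++K_MG_M^-G_M^+\right]\right\rangle}\;,
\label{IA}
\end{equation}
where the brackets denote integration over the spectrum, the Fermi motion
and the lepton kinematics. Absorption and charge exchange enter only
through $D$, whose overall size cancels. By contrast, charge exchange
drives the proton-to-neutron ratio towards unity.

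A similar cancellation occurs for arbitrary nuclear wave functions if the
lepton is scattered backwards and the currents are approximated by their
leading one-body spin terms. Only transverse components then contribute.
At fixed $q$, the amplitudes of $v^3$ and $a^3$ are multiples of a single
isovector operator $O_1$, and those of $v^0$, $v^s$, $a^s$ are multiples of
a single isoscalar operator $O_0$. The nuclear factor $(O_1,O_0)_f$ drops
out of Eq.(\ref{B}). In the same approximation the strange term of
$\mathcal{A}$ still contains the nuclear ratio $(O_0,O_0)_g/(O_1,O_1)_g$.

As an illustration, take nucleons at rest, $E=1$~GeV,
$Q^2=0.3\,\mathrm{GeV}^2$ and $x=0.231$. Then $K_E=0.705$, $K_M=0.0727$,
$K_A=0.928$ and $K_I=0.294$. We use dipole form factors with $G_E^n=0$,
$M_V^2=0.71\,\mathrm{GeV}^2$ and $M_A=1$~GeV, so that $G_E^\pm=0.494$,
$G_M^-=2.326$, $G_M^+=0.435$ and $F_A=0.751$. We find
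\begin{eqnarray}
\mathcal{B}
&=&
\kappa\left[1+8.6\,\frac{F_A^s+0.13\,G_M^s+0.27\,G_E^s}{F_A}\right]\;,
\label{numB}
\\
|V_{ud}|^2\mathcal{A}
&\simeq&
\frac{\lambda}{2}
\left[1+\frac{2x}{\lambda}\,\frac{G_M^+}{G_M^-}\,\frac{F_A^s}{F_A}\right]
=
\frac{\lambda}{2}\left[1+0.16\,\frac{F_A^s}{F_A}\right]\;.
\label{numA}
\end{eqnarray}
The second formula agrees with Ref.\cite{Praet}. For
$\rho\equiv F_A^s/F_A=-0.026$, the value given by Eq.(\ref{lat}) at
$Q^2=0$, the axial strange current lowers $\mathcal{B}$ by 22\% and
$\mathcal{A}$ by 0.4\%. The vector form factors enter Eq.(\ref{numB}) with
small coefficients. If the difficult coincidence measurement of $P[f]$ is
not available, they can be taken from P-odd elastic scattering
\cite{Pate} or from the lattice \cite{Alexandrou}.

Since both tests involve differences of yields, one should also compare
the absolute effects. Let $D=1$ and $G^s_{E,M}=0$, and use units of
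$G_F^2/2\pi$ per proton--neutron pair and per unit $Q^2$. The right-hand
sides of Eqs.(\ref{main}) and (\ref{old}) are then
\begin{equation}
-K_AF_A^2\,\rho=-0.524\,\rho\;,
\qquad
xK_IG_M^+F_A\,\rho=0.0222\,\rho\;.
\end{equation}
Both left-hand sides contain the same four NC yields with coefficients
$\pm1/2$. The same NC sample therefore gives a signal 24 times larger.

The yields without strangeness are $Y_\nu[g]=0.502$,
$Y_{\bar\nu}[g]=0.226$, $Y_e[g]=0.376$ and $Y^{\mathrm{CC}}_+[g]=1.090$.
Suppose that each proton and neutron yield has a relative error of at
most $\varepsilon$. The left-hand side of Eq.(\ref{main}) then changes by
at most $\varepsilon(Y_+[g]+\kappa Y_e[g])$, and that of Eq.(\ref{old}) by
at most $\varepsilon(Y_+[g]+\lambda Y_+^{\mathrm{CC}}[g]/2)$. The
worst-case errors are
\begin{equation}
|\delta\rho|=0.87\,\varepsilon\quad\mbox{for }\mathcal{B}\;,
\qquad
|\delta\rho|=30\,\varepsilon\quad\mbox{for }\mathcal{A}\;.
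\label{err}
\end{equation}
Moreover, $\kappa$ is stationary at $x=1/4$. An error of $0.001$ in $x$
imitates $|\rho|=7\times10^{-5}$ in $\mathcal{B}$, but $|\rho|=0.023$ in
$\mathcal{A}$. Finally, the right-hand side of the bound (\ref{bound}) is
$0.75\,|\rho|$ at this point, so the bound is not far from the true value.

We have not calculated the violation of charge symmetry or the radiative
corrections (for nucleon targets see Ref.\cite{Chen}). Together with
unequal proton and neutron efficiencies and unequal neutrino and
antineutrino spectra, they contribute to $\varepsilon$ in Eq.(\ref{err}).
In the example above, an effect of the size (\ref{lat}) exceeds the
worst-case error if $\varepsilon$ is below about 3\%, while the inclusive
test would need about 0.09\%. The cleanest case is the break-up of the
deuteron, where there is no Coulomb force between the nucleons in either
the initial or the final state. Once these corrections are under
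control, a departure of the measured $\mathcal{B}$ from
$\kappa=0.249$ would demonstrate the presence of the strange currents
independently of any model of the nucleus, and Eq.(\ref{pure}) would
isolate the part that is due to the axial current.

\end{document}
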